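\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\detn}{{\det}_n}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}

\title[$q$-Racah tilings and a commutator identity]{$q$-Racah tilings of a hexagon and a commutator identity for cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the height function of a $q$-Racah weighted lozenge tiling of a large hexagon has an explicit limit shape and Gaussian Free Field fluctuations, in the form obtained by Duits, Duse and Liu. We also reprove their multi-time Central Limit Theorem for orthogonal polynomial ensembles. The Gaussian limit follows from one identity for finite matrices: a joint cumulant of order $r$ is a sum of $r-1$ cumulants of order $r-1$, each with a commutator among its arguments. When the recurrence coefficients converge, the relevant entries of these commutators tend to zero. No Fredholm determinants, comparison estimates, combinatorial identities or loop equations are needed. The explicit limit shape follows from a reflection symmetry of the recurrence coefficients. The proof treats real, imaginary and trigonometric parameters together, includes the singular cases, and allows Lipschitz test functions.
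\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The height function of a large random tiling is expected to stay close to a deterministic surface and to fluctuate around it like a Gaussian Free Field. For uniform lozenge tilings this is known for the hexagon \cite{Petrov,Duits} and, by now, for wide classes of polygons \cite{BGG,Huang}. Here we consider the $q$-Racah weights of Borodin, Gorin and Rains \cite{BGR}. Duits, Duse and Liu \cite{DDL} showed that for these weights both the limit shape and the Gaussian Free Field can be obtained from the recurrence coefficients of the $q$-Racah polynomials. Our aim is to give a simpler proof of their result.

\subsubsection*{Hexagon tilings with $q$-Racah weights}

A lozenge tiling of the hexagon with sides $n,\bb,\bc$ is the same as a family of paths $y_1(s)<\dots<y_n(s)$, $0\le s\le\bb+\bc$, with steps in $\{0,1\}$, going from $y_j(0)=j-1$ to $y_j(\bb+\bc)=\bc+j-1$. At time $s$ the paths occupy $n$ of the \emph{sites}
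\[
y\in\Z,\qquad \max(0,s-\bb)\le y\le n-1+\min(s,\bc).
\]
The empty sites are the lozenges of one of the three types. The probability of a tiling is proportional to the product, over all empty sites $(s,y)$, of
\begin{equation}\label{eq:weight}
z-\frac1z,\qquad z=z_s(y)=\kappa\,\bq^{\,y+(1-s-\bc)/2}.
\end{equation}

\subsubsection*{The scaling limit}

Fix $b,c>0$, $\kappa\ne0$ and $\log q\neq0$, write $q^v=e^{v\log q}$, and let $n\to\infty$ with
\[
\bb=\lfloor nb\rfloor,\qquad \bc=\lfloor nc\rfloor,\qquad \bq=q^{1/n}.
\]
We allow the real case ($\log q,\kappa\in\R$), the imaginary case ($\log q\in\R$, $\kappa\in i\R$) and the trigonometric case ($\log q\in i\R$, $|\kappa|=1$). Our only further assumption is
\begin{equation}\label{eq:admissible}
\kappa^2q^v\ne1\qquad\text{for }-b-c<v<2,
\end{equation}
which makes all probabilities positive. The model is singular if $\kappa^2q^v=1$ at an endpoint of this interval. The height function is
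\[
h_n(t,x)=\#\{j: y_j(\lfloor nt\rfloor)\le nx\}.
\]
We prove that $h_n/n$ converges almost surely to an explicit limit (Theorem~\ref{thm:shape}), and that $h_n-\E h_n$ converges, in explicit coordinates, to the Gaussian Free Field on a strip (Theorem~\ref{thm:GFF}). These statements contain Theorems~6.3 and~6.4 of \cite{DDL}. There the real and imaginary cases are worked out, and the fluctuation theorem excludes singular models.

The limit shape and the fluctuations on one vertical line were first established by Dimitrov and Knizel \cite{DK}, and the two-dimensional field by Gorin and Huang \cite{GH}. Both papers use loop equations. Like \cite{DDL}, we start instead from the exact finite-$n$ description of the paths in \cite{BGR} and the classical formulas for $q$-Racah polynomials. These inputs are stated in Proposition~\ref{prop:input}. Every limit theorem for the ensembles that we use is proved below. The results of \cite{DDL} on the variational problem and the complex slope are a separate matter and are not discussed.

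\subsubsection*{Cumulants and recurrence coefficients}

Breuer and Duits \cite{BD} expressed the cumulants of polynomial linear statistics in terms of the Jacobi matrix, and Duits \cite{Duits} did the same for several times. We keep this starting point. The difficulty is to show that the cumulants of order at least three tend to zero. For this, \cite{DDL} quotes two results of \cite{Duits}. The first is an estimate on the expanded cumulants that allows the Jacobi matrices to be replaced by Toeplitz matrices. The second evaluates the Toeplitz case by means of Fredholm determinants. For a single time there are two other routes. Lambert \cite{Lambert} reduces the problem to a combinatorial lemma of Soshnikov. Duits, Fahs and Kozhan \cite{DFK} use triangular factorization and the Baker--Campbell--Hausdorff series.

We do not expand the cumulants at all. Giving each argument its own variable makes them multilinear, so a triangular factorization is needed only to first order, where it is trivial. The result is the recursion
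\[
C_r(A_1,\dots,A_r)=\sum_{j=2}^rC_{r-1}(A_2,\dots,[A_1^+,A_j],\dots,A_r),
\]
in which $A^+$ is the strictly upper triangular part of $A$. Matrices that are asymptotically constant along diagonals commute asymptotically, and the Central Limit Theorem follows by induction, for any number of times. The closest earlier argument is that of \cite{DFK}. The recursion is a form of the Lax equations of the Toda hierarchy \cite{UT}, and the same splitting into triangular parts underlies the free fermion derivation of the strong Szeg\H{o} theorem, for which see \cite{KR}.

The remaining steps are short as well. Our Law of Large Numbers is the standard moment argument \cite{KVA,Hardy}. For Lipschitz test functions we use the Christoffel--Darboux form of the variance, following Hardy \cite{Hardy}. Finally, a symmetry argument replaces the two computations of the limiting density in \cite[Appendix~A]{DDL}.

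\subsubsection*{Overview of the paper}

Section~\ref{sec:general} states the two limit theorems for general ensembles, and Section~\ref{sec:proofs} proves them. In Section~\ref{sec:hexagon} we apply them to the hexagon.

\section{Limit theorems for orthogonal polynomial ensembles}\label{sec:general}

\subsection{The ensembles}

Let $w$ be a positive weight with finite moments on a finite or countable set $D\subset\R$. The orthogonal polynomial ensemble of $w$ is the law of $n$ points of $D$ proportional to
\begin{equation}\label{eq:OPE}
V(u)^2\prod_{j=1}^nw(u_j),\qquad V(u)=\prod_{i<j}(u_j-u_i).
\end{equation}
Both $D$ and $w$ may depend on $n$, and we assume $|D|-n\to\infty$. The $q$-ensembles of \cite{DDL} take this form in the variable $u=\mu_n(x)$ in which their orthogonal functions are polynomials. The orthonormal polynomials satisfy
\[
up_k=a_kp_{k+1}+b_kp_k+a_{k-1}p_{k-1},\qquad a_k>0.
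\]
We write $X(f)=\sum_jf(u_j)$, and $\overline Y=Y-\E Y$ for any random variable $Y$.

\subsection{Limiting distribution}

Let $\omega[\alpha,\beta]$ be the law of $\beta+2\alpha\cos\theta$ with $\theta$ uniform on $(0,\pi)$. Almost sure statements hold for any coupling of the different values of $n$.

\begin{theorem}\label{thm:LLN}
Suppose that for each fixed $r$ the coefficients $a_k,b_k$ with $k\le n+r$ are bounded uniformly in $n$. Suppose also that $a_k\to\alpha(\xi)$ and $b_k\to\beta(\xi)$ whenever $k/n\to\xi\in(0,1)$. Then, almost surely,
\[
\frac1n\sum_{j=1}^n\delta_{u_j}\to\int_0^1\omega[\alpha(\xi),\beta(\xi)]\,d\xi
\]
in moments and weakly.
\end{theorem}

\subsection{Fluctuations of extended ensembles}

Fix $N$, and let $w_m$ be weights on $D_m$ as above, for $m=1,\dots,N$. Consider $N$ configurations $u^1,\dots,u^N$ of $n$ points each, where $u^m$ has the law \eqref{eq:OPE} with weight $w_m$. We call them an \emph{extended ensemble} if their joint law is proportional to
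\begin{equation}\label{eq:extended}
\prod_{j=1}^nw_1(u^1_j)\;V(u^1)\prod_{m=1}^{N-1}\det\big(U_m(u_i^m,u_j^{m+1})\big)_{i,j=1}^n\;V(u^N),
\end{equation}
and there are constants $c_{k,m}>0$ such that the polynomials $R_{k,m}=p_{k,m}/c_{k,m}$ satisfy
\begin{equation}\label{eq:intertwine}
\sum_{v\in D_{m+1}}U_m(u,v)R_{k,m+1}(v)=R_{k,m}(u),\qquad 0\le k<d.
\end{equation}
Here $d=d(n)\le\min_m|D_m|$ is an integer with $d-n\to\infty$. If the sets $D_m$ are infinite, it is understood that the iterated sums of the kernels against polynomials converge absolutely. We write $X_m(f)=\sum_jf(u_j^m)$, and $\Lip_Ef$ for the Lipschitz constant of $f$ on $E$.

\begin{theorem}\label{thm:CLT}
Consider an extended ensemble such that, for every $m$ and every fixed $j\in\Z$,
\begin{equation}\label{eq:limits}
a_{n+j,m}\to\alpha_m,\qquad b_{n+j,m}\to\beta_m,\qquad \frac{c_{n+j,m}}{c_{n+j+1,m}}\to e^{\tau_m},
\end{equation}
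where $\tau_1\le\dots\le\tau_N$. Let $g_1,\dots,g_N$ be Lipschitz functions on $\R$. Let the sets $E_m\subset D_m$ and the functions $f_m\colon D_m\to\R$, which may depend on $n$, satisfy the following for a constant $C$ independent of $n$:
\begin{enumerate}
\item $E_m\subset[-C,C]$, and $\E X_m(u^{2r}\chi_{E_m^c})\to0$ for all integers $r\ge0$;
\item $|f_m(u)|\le C(1+|u|)^C$, \ $\Lip_{E_m}f_m\le C$, and $\sup_{E_m}|f_m-g_m|\to0$.
\end{enumerate}
Then $\sum_m\overline{X_m(f_m)}\to\mathcal N(0,\sigma^2(g))$ in distribution, where
\begin{equation}\label{eq:sigma}
\sigma^2(g)=\sum_{m,m'=1}^N\sum_{k\ge1}ke^{-k|\tau_m-\tau_{m'}|}\hat g_{m,k}\hat g_{m',k},\qquad
\hat g_{m,k}=\frac1\pi\int_0^\pi g_m(\beta_m+2\alpha_m\cos\theta)\cos k\theta\,d\theta.
\end{equation}
\end{theorem}

This contains Theorems~2.4 and~2.5 of \cite{DDL}. Their kernels are
\[
U_m(u,v)=\sum_k\frac{c_{k,m+1}}{c_{k,m}}p_{k,m}(u)p_{k,m+1}(v)w_{m+1}(v),
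\]
which satisfy \eqref{eq:intertwine}. In their notation, at each time take $E_m=\mu_n(K\cap\frac1n\Z)$ and $f_m=f\circ\mu_n^{-1}$, and let $g_m$ extend $f\circ\mu^{-1}$ from $\mu(K)$. The extension is irrelevant, since (1) and \eqref{eq:arcsine} below force $[\beta_m-2\alpha_m,\beta_m+2\alpha_m]\subset\mu(K)$. We need the Lipschitz constants of $\mu\circ\mu_n^{-1}$ only to be bounded, and the tails to be $o(1)$ rather than $o(1/n)$.

We measure the growth of $f$ against $\mu_n$, as the tail condition of \cite{DDL} does. This affects only the centering. Indeed, with probability tending to one no point lies outside $K$, so $X(f)-\E X(f\chi_K)$ has the stated limit however fast $f$ grows.

\section{Proofs of the general theorems}\label{sec:proofs}

\subsection{Preliminaries}

Matrices are of size $d\times d$ and indexed from $0$. We write $\detn A$ for the determinant of the top left $n\times n$ block of $A$, and $A^+$ for the strictly upper triangular part of $A$. Using formal power series, define
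\begin{equation}\label{eq:C}
C_r(A_1,\dots,A_r)=\text{coefficient of $\lambda_1\cdots\lambda_r$ in }\log\detn\big((1+\lambda_1A_1)\cdots(1+\lambda_rA_r)\big).
\end{equation}
This is linear in each $A_j$, and $C_1(A)=\sum_{i<n}A_{ii}$.

\begin{lemma}\label{lem:key}
For $r\ge2$,
\begin{equation}\label{eq:key}
C_r(A_1,\dots,A_r)=\sum_{j=2}^rC_{r-1}(A_2,\dots,A_{j-1},[A_1^+,A_j],A_{j+1},\dots,A_r).
\end{equation}
\end{lemma}

\begin{proof}
We may work modulo $\lambda_1^2$. Then $1+\lambda_1A_1=LU$, where $L=1+\lambda_1(A_1-A_1^+)$ is lower triangular and $U=1+\lambda_1A_1^+$ is upper triangular with unit diagonal. By triangularity, $\detn(LGU)=\detn L\cdot\detn G$ for every $G$. So the determinant in \eqref{eq:C} equals
\[
\detn L\cdot\detn\big((1+\lambda_2UA_2U^{-1})\cdots(1+\lambda_rUA_rU^{-1})\big).
\]
The coefficient of $\lambda_2\cdots\lambda_r$ in its logarithm is $C_{r-1}(UA_2U^{-1},\dots,UA_rU^{-1})$. Insert $UA_jU^{-1}=A_j+\lambda_1[A_1^+,A_j]$ and take the coefficient of $\lambda_1$.
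\end{proof}

In particular,
\begin{equation}\label{eq:C2}
C_2(A,B)=\sum_{i<n}[A^+,B]_{ii}=\sum_{i<n\le j}A_{ij}B_{ji}.
\end{equation}

Say that a sequence of matrices $A=A(n)$ has \emph{symbol} $\sum_k\mathsf a_kz^k$ if its bandwidth is bounded and $A_{n+i,n+j}\to\mathsf a_{j-i}$ for all fixed $i,j\in\Z$. If $A$ has a symbol, so does $A^+$. Symbols add and multiply when the matrices do. Hence \emph{the commutator of two sequences with symbols has symbol zero}.

\begin{lemma}\label{lem:symbols}
If $A$ and $B$ have symbols $\mathsf a$ and $\mathsf b$, then $C_2(A,B)\to\sum_{k\ge1}k\,\mathsf a_k\mathsf b_{-k}$. If $r\ge3$ and $A_1,\dots,A_r$ have symbols, then $C_r(A_1,\dots,A_r)\to0$.
\end{lemma}

\begin{proof}
There are $k$ pairs $i<n\le j$ with $j-i=k$, so the first claim follows from \eqref{eq:C2}. For $r=3$, each term on the right of \eqref{eq:key} is a $C_2$ with one argument of symbol zero, and so tends to zero. For $r>3$, use \eqref{eq:key} and induction.
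\end{proof}

To connect this with an extended ensemble we follow \cite{BD,Duits}. Let $J_m$ be the tridiagonal matrix with
\begin{equation}\label{eq:J}
(J_m)_{kk}=b_{k,m},\qquad (J_m)_{k,k+1}=a_{k,m}\frac{c_{k,m}}{c_{k+1,m}},\qquad (J_m)_{k+1,k}=a_{k,m}\frac{c_{k+1,m}}{c_{k,m}}.
\end{equation}
By the recurrence, $fR_{l,m}=\sum_kf(J_m)_{kl}R_{k,m}$ for every polynomial $f$ with $l+\deg f<d$.

\begin{lemma}\label{lem:cumulants}
Let $m_1\le\dots\le m_r$, and let $f_1,\dots,f_r$ be polynomials with $\sum_i\deg f_i\le d-n$. The joint cumulant of $X_{m_1}(f_1),\dots,X_{m_r}(f_r)$ is $C_r(f_1(J_{m_1}),\dots,f_r(J_{m_r}))$.
\end{lemma}

\begin{proof}
Put $G_m=\prod_{i:\,m_i=m}(1+\lambda_if_i)$. Up to constants, $V(u^1)=\det(c_{k,1}p_{k,1}(u_j^1))$ and $V(u^N)=\det(R_{l,N}(u^N_j))$, with $0\le k,l<n$. The Cauchy--Binet formula and \eqref{eq:intertwine} give
\begin{align*}
\E\prod_{m,j}G_m(u_j^m)&=\det\Big(\big\langle c_{k,1}p_{k,1},\,G_1U_1G_2\cdots U_{N-1}G_NR_{l,N}\big\rangle_{w_1}\Big)_{k,l<n}\\
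&=\detn\big(G_1(J_1)\cdots G_N(J_N)\big).
\end{align*}
There is no constant in front, as one sees by setting all $\lambda_i=0$. Modulo $\lambda_1^2,\dots,\lambda_r^2$, the left-hand side is $\E\exp\sum_i\lambda_iX_{m_i}(f_i)$. The joint cumulant is by definition the coefficient of $\lambda_1\cdots\lambda_r$ in the logarithm of this series.
\end{proof}

Finally, we recall the standard facts about a single ensemble \eqref{eq:OPE}; see \cite[Sections~1 and~4]{Hardy}. It is determinantal with the projection kernel $K(u,v)=\sqrt{w(u)w(v)}\sum_{k<n}p_k(u)p_k(v)$. Thus $\sum_vK(u,v)^2=K(u,u)$, and
\begin{equation}\label{eq:meanvar}
\E X(f)=\sum_uf(u)K(u,u),\qquad \Var X(f)=\frac12\sum_{u,v}(f(u)-f(v))^2K(u,v)^2.
\end{equation}
Let $\nu_k$ be the probability measure $p_k^2w$. The Christoffel--Darboux formula
\[
(u-v)\sum_{k<n}p_k(u)p_k(v)=a_{n-1}\big(p_n(u)p_{n-1}(v)-p_{n-1}(u)p_n(v)\big)
\]
shows that, for every even function $\Theta$,
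\begin{equation}\label{eq:CD}
\frac12\sum_{u,v}\Theta(u-v)^2(u-v)^2K(u,v)^2\le2a_{n-1}^2\iint\Theta(u-v)^2\,d\nu_n(u)\,d\nu_{n-1}(v).
\end{equation}
In particular, $\Var X(f)\le2a_{n-1}^2(\Lip f)^2$.

\subsection{Proof of Theorem~\ref{thm:LLN}}

Take $N=1$ and $c_k=1$, and let $f$ be a polynomial. Then $\int f\,d\nu_k=f(J)_{kk}$. If $k=k(n)\to\infty$ and the recurrence coefficients at bounded distance from $k$ tend to $\alpha$ and $\beta$, this entry tends to the constant term of $f(\beta+\alpha z+\alpha/z)$. Therefore
\begin{equation}\label{eq:arcsine}
\nu_k\to\omega[\alpha,\beta]
\end{equation}
in moments, and also weakly since the limit has compact support. By dominated convergence,
\[
\frac1n\E X(f)=\int_0^1\!\int f\,d\nu_{\lfloor n\xi\rfloor}\,d\xi\to\int_0^1\!\int f\,d\omega[\alpha(\xi),\beta(\xi)]\,d\xi .
\]
The variance of $X(f)$ is bounded, by Lemma~\ref{lem:cumulants} and \eqref{eq:C2}. Chebyshev's inequality and the Borel--Cantelli lemma now give almost sure convergence of all moments, and hence weak convergence. \qed

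\subsection{Proof of Theorem~\ref{thm:CLT}}

By \eqref{eq:limits} and \eqref{eq:J}, $J_m$ has symbol $\beta_m+\alpha_m(e^{\tau_m}z+e^{-\tau_m}z^{-1})$. If $\pi_m$ is a polynomial, then $\pi_m(J_m)$ has symbol $\sum_{k\in\Z}\hat\pi_{m,|k|}e^{k\tau_m}z^k$. By Lemmas~\ref{lem:symbols} and~\ref{lem:cumulants}, the variance of $\sum_mX_m(\pi_m)$ tends to $\sigma^2(\pi_1,\dots,\pi_N)$ and all higher cumulants tend to zero. So
\begin{equation}\label{eq:polyCLT}
\sum_m\overline{X_m(\pi_m)}\to\mathcal N\big(0,\sigma^2(\pi_1,\dots,\pi_N)\big).
\end{equation}

It remains to approximate. Let $I$ be a compact interval containing $[-C,C]$ and all points $\beta_m\pm2\alpha_m$. Given $\eps>0$, choose polynomials with $|g_m-\pi_m|<\eps$ on $I$ and $\Lip_I\pi_m\le\Lip g_m$, for instance Bernstein polynomials. For $\gamma_k=\hat g_{m,k}-\hat\pi_{m,k}$, Parseval's identity gives $\sum\gamma_k^2=O(\eps^2)$ and $\sum k^2\gamma_k^2=O(1)$. Hence $\sum k\gamma_k^2=O(\eps)$, and $\sigma^2(\pi_1,\dots,\pi_N)\to\sigma^2(g)$ as $\eps\to0$. In view of \eqref{eq:polyCLT}, it is enough to show that for each $m$
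\begin{equation}\label{eq:goal}
\lim_{\eps\to0}\limsup_{n\to\infty}\Var X_m(f_m-\pi_m)=0.
\end{equation}

Put $f=f_m-\pi_m$, drop the index $m$, and split the variance in \eqref{eq:meanvar} into two parts. A pair $(u,v)\notin E\times E$ can be ordered so that $u\notin E$ and $|v|\le\max(|u|,C)$. Then $(f(u)-f(v))^2\le C'(1+u^{2r})$, with $C'$ and $r$ independent of $n$. Summing over $v$, we see that these pairs contribute at most $C'\,\E X((1+u^{2r})\chi_{E^c})$, which tends to zero.

For $u,v\in E$ and large $n$ we have
\[
|f(u)-f(v)|\le|u-v|\,\Theta_\eps(u-v),\qquad \Theta_\eps(x)=\min\big(C+\Lip g,\ 2\eps/|x|\big).
\]
The function $\Theta_\eps$ is bounded and continuous, so \eqref{eq:CD} and \eqref{eq:arcsine} give
\[
\limsup_{n\to\infty}\Var X(f)\le2\alpha^2\iint\Theta_\eps(u-v)^2\,d\omega[\alpha,\beta](u)\,d\omega[\alpha,\beta](v).
\]
If $\alpha=0$, this is zero. If $\alpha>0$, then $\omega[\alpha,\beta]$ has no atoms, and the integral tends to zero with $\eps$ by dominated convergence. This proves \eqref{eq:goal}. \qed

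\section{Lozenge tilings of a hexagon: limit shape and fluctuations}\label{sec:hexagon}

For $0<t<b+c$, the section of the rescaled hexagon at time $t$ is
\[
I_t=[\max(0,t-b),\,1+\min(t,c)].
\]
Let $M$ be its length and put $L=b+c+2$, so that $1<M\le L/2$. Define
\[
\mu(t,x)=\epsilon\,(\zeta+\zeta^{-1}),\qquad \zeta=\kappa q^{x-(t+c)/2}.
\]
By \eqref{eq:admissible}, $\mu_x=\epsilon(\zeta-\zeta^{-1})\log q$ has no zero in the strip $-b-c<2x-t-c<2$, which contains the interior of the hexagon. We choose $\epsilon\in\{\pm1,\pm i\}$ so that $\mu$ is real and $\mu_x>0$ in this strip. With $s=\lfloor nt\rfloor$ and $z$ as in \eqref{eq:weight}, we identify a site $y$ with the real number
\begin{equation}\label{eq:u}
u=\epsilon(z+z^{-1})=\mu(t,y/n+\delta_n),\qquad \delta_n=\frac{1+(nt-s)+(nc-\bc)}{2n}=O(1/n).
\end{equation}
All the points $(t,y/n+\delta_n)$ lie in the strip.

In the trigonometric case \eqref{eq:admissible} forces $L|\log q|\le2\pi$. So in all three cases
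\[
[v]=\frac{q^{v/2}-q^{-v/2}}{\log q}
\]
is positive for $0<v<L$, and $\eta(\xi)=q^{L/2-\xi}+q^{\xi-L/2}$ is real and strictly monotone on $[0,L/2]$.

\subsection{The extended $q$-Racah ensemble}

We use the standard notation $(x_1,\dots,x_r;\bq)_j=\prod_{l=1}^r\prod_{i=0}^{j-1}(1-x_l\bq^i)$. At time $s$, put
\begin{align*}
e_1&=\kappa\,\bq^{(1-s-\bc)/2},& e_2&=\kappa^{-1}\bq^{(1+s-\bc)/2-n},\\
e_3&=\kappa\,\bq^{(1+s-\bc)/2-\bb},& e_4&=\kappa^{-1}\bq^{(1-s+\bc)/2-n},
\end{align*}
and $e_0=e_1e_2e_3e_4=\bq^{2-2n-\bb-\bc}$. The following exact formulas are all that we quote about the model.

\begin{proposition}[{\cite[Section~4]{BGR}, \cite[Sections~14.1 and~14.2]{KLS}}]\label{prop:input}
\leavevmode
\begin{enumerate}
\item At time $s$ the paths form an ensemble \eqref{eq:OPE} on the set of sites, in the variable $u$. Its monic orthogonal polynomial $P_{k,s}$ is a constant multiple of
\begin{equation}\label{eq:AW}
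\sum_{j=0}^k\frac{(\bq^{-k},e_0\bq^{k-1},e_2z,e_2/z;\bq)_j}{(\bq,e_2e_1,e_2e_3,e_2e_4;\bq)_j}\,\bq^j .
\end{equation}
\item The recurrence coefficients are $b_k=\epsilon(e_1+e_1^{-1}-A_k-A_k')$ and $a_k^2=\epsilon^2A_kA_{k+1}'$, where
\begin{align*}
A_k&=\frac{(1-e_1e_2\bq^k)(1-e_1e_3\bq^k)(1-e_1e_4\bq^k)(1-e_0\bq^{k-1})}{e_1(1-e_0\bq^{2k-1})(1-e_0\bq^{2k})},\\
A_k'&=\frac{e_1(1-\bq^k)(1-e_2e_3\bq^{k-1})(1-e_2e_4\bq^{k-1})(1-e_3e_4\bq^{k-1})}{(1-e_0\bq^{2k-2})(1-e_0\bq^{2k-1})}.
\end{align*}
\item The paths form a Markov chain. The probability of moving from the configuration $u$ at time $s$ to $u'$ at time $s+1$ is a constant times $V(u')V(u)^{-1}\prod_jT_s(u_j,u_j')$. Here $T_s$ is the two-diagonal matrix which acts on functions of the site, written in the variable $z$, by
\begin{equation}\label{eq:T}
(T_sf)(z)=\frac{(1-e_2z)(1-e_3z)}{1-z^2}f(\bq^{1/2}z)+\frac{(1-e_2/z)(1-e_3/z)}{1-z^{-2}}f(\bq^{-1/2}z).
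\end{equation}
\end{enumerate}
\end{proposition}

We have written the $q$-Racah polynomials as Askey--Wilson polynomials, which removes a case distinction. The four parameter sets $(\alpha,\beta,\gamma,\delta)$ listed after Theorem~4.1 of \cite{BGR} satisfy $(\gamma\delta\bq,\alpha\bq,\beta\delta\bq,\gamma\bq)=(e_i^2,e_ie_j,e_ie_k,e_ie_l)$ with $ijkl=1234$, $1432$, $3214$, $3412$, and the monic Askey--Wilson polynomials are symmetric in $e_1,\dots,e_4$ \cite{AW}. The coefficients in \eqref{eq:T} are $e_2e_3$ times the functions $w_1$ and $w_0$ of \cite[Proposition~4.2]{BGR}. They belong to the steps $1$ and $0$, and they vanish when the step would leave the hexagon.

The next lemma is a known contiguous relation \cite{KM}. We include its proof.

\begin{lemma}\label{lem:contiguous}
If $k$ is less than the number of sites at times $s$ and $s+1$, then
\[
T_sP_{k,s+1}=\gamma_s\Big[\frac{n+\bb+\bc-1-s-k}n\Big]P_{k,s},
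\]
where $\gamma_s\ne0$ does not depend on $k$.
\end{lemma}

\begin{proof}
Passing from $s$ to $s+1$ multiplies $e_2,e_3$ by $\bq^{1/2}$ and $e_1,e_4$ by $\bq^{-1/2}$. The two coefficients in \eqref{eq:T} add up to $1-e_2e_3$. This identity, with $e_2\bq^j$ in place of $e_2$, gives
\[
T_s\,(\bq^{1/2}e_2z,\bq^{1/2}e_2/z;\bq)_j=(1-e_2e_3\bq^j)\,(e_2z,e_2/z;\bq)_j .
\]
Moreover, $(1-e_2e_3\bq^j)/(\bq e_2e_3;\bq)_j=(1-e_2e_3)/(e_2e_3;\bq)_j$. So $T_s$ maps the sum \eqref{eq:AW} at time $s+1$, term by term, to $1-e_2e_3$ times the sum at time $s$. Thus $T_sP_{k,s+1}$ is a multiple of $P_{k,s}$. Letting $z\to\infty$ in \eqref{eq:T} shows that the factor is $\bq^{-k/2}-e_2e_3\bq^{k/2}$. Since $e_2e_3=\bq^{1+s-n-\bb-\bc}$, it has the stated form.
\end{proof}

\subsection{Limits of the coefficients}

Define
\[
A(\xi;t)=\frac{\epsilon\,q^{(t+c)/2}}{\kappa}\,
\frac{(1-q^{\xi-c-1})(1-\kappa^2q^{\xi-b-c})(1-q^{\xi-t-1})(1-q^{\xi-L})}{(1-q^{2\xi-L})^2}.
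\]
If $s=\lfloor nt\rfloor$ and $k/n\to\xi\in(0,M)$, then $\epsilon A_k\to A(\xi;t)$ and $\epsilon A_k'\to A(L-\xi;t)$. None of the factors in these limits vanishes. Hence $a_k\to\alpha(\xi;t)>0$ and $b_k\to\beta(\xi;t)$, where
\begin{equation}\label{eq:alphabeta}
\alpha(\xi;t)^2=A(\xi;t)A(L-\xi;t),\qquad \beta(\xi;t)=\mu(t,0)-A(\xi;t)-A(L-\xi;t).
\end{equation}
The measures $\nu_k$ live on the points \eqref{eq:u}, so \eqref{eq:arcsine} implies
\begin{equation}\label{eq:support}
[\beta(\xi;t)-2\alpha(\xi;t),\,\beta(\xi;t)+2\alpha(\xi;t)]\subset\mu(t,I_t).
\end{equation}
At $\xi=1$, the variable $t$ enters $\alpha^2$ only through the factor $q^t(1-q^{-t})(1-q^{b+c-t})$. This is a constant multiple of $[t][b+c-t]$. So there is a constant $K_0>0$ such that
\begin{equation}\label{eq:tau}
\alpha(1;t)e^{-\tau(t)}=K_0[b+c-t],\qquad\text{where}\quad\tau(t)=\frac12\log\frac{[t]}{[b+c-t]}.
\end{equation}

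\begin{lemma}\label{lem:extended}
Let $0<t_1<\dots<t_N<b+c$. The configurations at the times $s_m=\lfloor nt_m\rfloor$ form an extended ensemble, and \eqref{eq:limits} holds with $\alpha_m=\alpha(1;t_m)$, $\beta_m=\beta(1;t_m)$ and $\tau_m=\tau(t_m)$.
\end{lemma}

\begin{proof}
Let $d$ be the least number of sites at the times between $s_1$ and $s_N$. Then $d-n\to\infty$. For $k<d$ put
\[
R_{k,s}=P_{k,s}\prod_{j=1}^{n+\bb+\bc-1-s-k}K_0[j/n].
\]
This is a positive multiple of $P_{k,s}$. By Lemma~\ref{lem:contiguous}, after multiplying $T_s$ by a constant we have $T_sR_{k,s+1}=R_{k,s}$. Since $T_s$ is two-diagonal, $\prod_jT_s(u_j,u'_j)=\det(T_s(u_i,u_j'))$ for increasing configurations. Proposition~\ref{prop:input} and the Cauchy--Binet formula now give \eqref{eq:extended} and \eqref{eq:intertwine} with $U_m=T_{s_m}\cdots T_{s_{m+1}-1}$.

By \eqref{eq:J}, $a_kc_{k+1}/c_k$ is the coefficient of $R_{k+1,s}$ in $uR_{k,s}$, which is $K_0[(n+\bb+\bc-1-s-k)/n]$. For $k=n+j$ it tends to $K_0[b+c-t]$. So $c_k/c_{k+1}\to e^{\tau(t)}$ by \eqref{eq:tau}.
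\end{proof}

Our $\mu,\alpha,\beta$ are the functions $\mu,a,b$ of \cite{DDL} multiplied by $\epsilon\kappa^{-1}q^{(t+c)/2}$, up to the sign of $\alpha$. Our $\eta$ is a constant multiple of their $y$, and our $\tau$ differs from theirs by an additive constant. These normalizations do not affect the density \eqref{eq:rho} below, and they change the map \eqref{eq:F} only by an isometry of its target.

\subsection{The limit shape}

\begin{theorem}\label{thm:shape}
Let $0<t<b+c$. For almost every $x\in I_t$, the equation
\begin{equation}\label{eq:central}
\eta'(\xi)^2\Big(4\alpha(\xi;t)^2-\big(\mu(t,x)-\beta(\xi;t)\big)^2\Big)=0,
\end{equation}
in which the first factor clears the denominators, has exactly two solutions $\xi_-<\xi_+$ in $[0,M]$. Put
\begin{equation}\label{eq:rho}
\rho(t,x)=\begin{cases}
1,&\xi_+\le1,\\[1mm]
\dfrac1\pi\arccos\dfrac{2\eta(1)-\eta(\xi_-)-\eta(\xi_+)}{\eta(\xi_-)-\eta(\xi_+)},&\xi_-<1<\xi_+,\\[3mm]
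0,&1\le\xi_-.
\end{cases}
\end{equation}
Then, almost surely, for all $x\in I_t$,
\[
\frac1nh_n(t,x)\to\int_{\max(0,t-b)}^x\rho(t,x')\,dx'.
\]
\end{theorem}

\begin{proof}
Let $x$ be an interior point of $I_t$, and write $W=4\alpha^2-(\mu-\beta)^2$. We first show that
\begin{equation}\label{eq:quadratic}
\eta'(\xi)^2\,W=-\mu_x^2\,Q(\eta(\xi))
\end{equation}
for a real monic quadratic polynomial $Q$ depending on $(t,x)$. Put $v=q^{\xi-L/2}$, so that $\eta=v+v^{-1}$ and $\eta'=(v-v^{-1})\log q$. Then $A(\xi;t)=B(v)/(v-v^{-1})^2$, where $B$ is a Laurent polynomial with exponents between $-2$ and $2$. The reflection $\xi\mapsto L-\xi$ becomes $v\mapsto v^{-1}$. With $p=\mu(t,x)-\mu(t,0)$, \eqref{eq:alphabeta} gives
\[
(v-v^{-1})^2W=-p^2(v-v^{-1})^2-2p\big(B(v)+B(v^{-1})\big)-\Big(\frac{B(v)-B(v^{-1})}{v-v^{-1}}\Big)^2 .
\]
This is a symmetric Laurent polynomial with exponents between $-2$ and $2$, and hence a polynomial of degree at most two in $\eta$. The coefficient of $\eta^2$ is the limit of $W$ as $v\to0$. In this limit $A(\xi;t)\to\epsilon\kappa^{-1}q^{(t+c)/2}$ and $A(L-\xi;t)\to\epsilon\kappa q^{-(t+c)/2}$. So $\alpha^2\to\epsilon^2$, $\beta\to0$, and $W\to4\epsilon^2-\mu^2=-(\mu_x/\log q)^2$. This proves \eqref{eq:quadratic}.

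For $0<\sigma\le M$, the measure $\int_0^\sigma\omega[\alpha(\xi;t),\beta(\xi;t)]\,d\xi$ lives on $\mu(t,I_t)$ by \eqref{eq:support}. By \eqref{eq:quadratic}, its density in the variable $x$ is
\begin{equation}\label{eq:rhosigma}
\rho_\sigma(x)=\frac1\pi\int_{[0,\sigma]\cap\{W>0\}}\frac{\mu_x\,d\xi}{\sqrt W}
=\frac1\pi\int_{\eta([0,\sigma])\cap\{Q<0\}}\frac{d\eta}{\sqrt{-Q(\eta)}}.
\end{equation}

Next we locate the roots of $Q$. The orthonormal polynomials of all degrees form a basis of the functions on the sites, so $\sum_k\nu_k$ is the counting measure on the sites. Divide by $n$, and use \eqref{eq:arcsine} and dominated convergence. This gives $\rho_M=1$ almost everywhere on $I_t$. Now $\int_{\{Q<0\}}d\eta/\sqrt{-Q}$ equals $\pi$ if $Q$ has two distinct real roots, and $0$ otherwise. So $\rho_M(x)=1$ means that $Q$ has two distinct real roots and that both lie in $\eta([0,M])$. They are $\eta(\xi_-)$ and $\eta(\xi_+)$, and evaluating \eqref{eq:rhosigma} gives $\rho_1=\rho(t,\cdot)$.

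Finally, the recurrence coefficients are bounded by the maximum of $|u|$ over the sites, so Theorem~\ref{thm:LLN} applies. By \eqref{eq:u}, and since $\mu(t,\cdot)$ is injective on $I_t$, the empirical measure of the points $y_j(s)/n$ almost surely converges weakly to $\rho(t,x)\,dx$. The limit has no atoms, so the distribution functions converge everywhere.
\end{proof}

\subsection{Height fluctuations}

The liquid region $\mathcal E$ is the set of $(t,x)$ with $0<t<b+c$, $x\in I_t$ and $|\mu(t,x)-\beta(1;t)|<2\alpha(1;t)$. Let $S=\R\times(0,\pi)$ and define
\begin{equation}\label{eq:F}
F\colon\mathcal E\to S,\qquad F(t,x)=\Big(\tau(t),\ \arccos\frac{\mu(t,x)-\beta(1;t)}{2\alpha(1;t)}\Big).
\end{equation}
The derivative of $e^{2\tau(t)}$ is $[b+c]/[b+c-t]^2>0$, and $\tau$ maps $(0,b+c)$ onto $\R$. By \eqref{eq:support}, $\mathcal E$ lies in the interior of the hexagon and $F$ is a diffeomorphism onto $S$. The Dirichlet Green's function of $-\Delta$ on $S$ is
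\begin{equation}\label{eq:Green}
G(\tau,\theta;\tau',\theta')=\frac1\pi\sum_{k\ge1}\frac{e^{-k|\tau-\tau'|}}k\sin k\theta\,\sin k\theta'.
\end{equation}

\begin{theorem}\label{thm:GFF}
Let $\psi$ be a bounded Borel function with compact support in $S$, and let $\mathsf m$ be a locally finite Borel measure on $\R$. Put $d\Psi=\psi(\tau,\theta)\,d\theta\,\mathsf m(d\tau)$. Then, in distribution,
\begin{equation}\label{eq:GFF}
\int_S\overline{h_n}\circ F^{-1}\,d\Psi\to\mathcal N\Big(0,\ \frac1\pi\iint G\,d\Psi\,d\Psi\Big).
\end{equation}
In particular, if $\phi\in W_0^{1,2}(S)$ and $\Delta\phi$ is bounded with compact support in $S$, then
\[
\langle\overline{h_n}\circ F^{-1},\phi\rangle_\nabla:=-\pi\int_S(\overline{h_n}\circ F^{-1})\,\Delta\phi\,d\theta\,d\tau\to\mathcal N\Big(0,\ \pi\int_S|\nabla\phi|^2\Big).
\]
\end{theorem}

In \cite{DDL}, $\Delta\phi$ is assumed to be piecewise constant in $\tau$, and the pairing is computed as a sum over finitely many times. Such sums are the case of \eqref{eq:GFF} in which $\mathsf m$ consists of finitely many atoms.

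\begin{proof}
Put $Y_n(\tau)=\int_0^\pi\overline{h_n}(F^{-1}(\tau,\theta))\psi(\tau,\theta)\,d\theta$. We first treat finitely many values of $\tau$. For fixed $\tau$, write $F^{-1}(\tau,\theta)=(t,x(\theta))$ and
\[
H(x)=\int_0^\pi\chi_{\{x\le x(\theta)\}}\,\psi(\tau,\theta)\,d\theta .
\]
Then $Y_n(\tau)$ is the centered version of $\sum_jH(y_j(s)/n)$. By \eqref{eq:u}, it equals $\overline{X(f)}$ with $f(u)=H(\mu^{-1}(u)-\delta_n)$, where $\mu^{-1}$ is the inverse of $\mu(t,\cdot)$. Put $g=H\circ\mu^{-1}$.

The set $F^{-1}(\supp\psi)$ is compact in $\mathcal E$, and $\mu_x$ is bounded below on a neighbourhood of it. The function $H$ is Lipschitz, uniformly in $\tau$, and locally constant off the section of this set at time $t$. So for large $n$ the functions $f$ and $g$, extended by constants, are Lipschitz on $\R$ uniformly in $n$ and $\tau$, and $f\to g$ uniformly. Since $x(\theta)$ is decreasing,
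\[
g\big(\beta(1;t)+2\alpha(1;t)\cos\theta\big)=\int_0^\theta\psi(\tau,\theta')\,d\theta',\qquad
\hat g_k=-\frac1{\pi k}\int_0^\pi\psi(\tau,\theta)\sin k\theta\,d\theta .
\]
Apply Theorem~\ref{thm:CLT} and Lemma~\ref{lem:extended}, with $E_m$ the set of all sites. Comparing \eqref{eq:sigma} with \eqref{eq:Green}, we find that the finite-dimensional distributions of $Y_n$ converge to those of a centered Gaussian process with the bounded covariance
\[
\Sigma(\tau,\tau')=\frac1\pi\int_0^\pi\!\!\int_0^\pi G(\tau,\theta;\tau',\theta')\psi(\tau,\theta)\psi(\tau',\theta')\,d\theta\,d\theta' .
\]
Moreover, $\E Y_n(\tau)^2\le2a_{n-1}^2(\Lip f)^2\le C$ for all $\tau$ and all large $n$.

These two facts imply the convergence of $\int Y_n\,d\mathsf m$. This is a classical principle (compare \cite{CK}), and it has a quick proof by sampling. After restricting $\mathsf m$ to a compact set and rescaling, we may assume that it is a probability measure. Let $\tau_1,\dots,\tau_N$ be independent samples from $\mathsf m$, independent of the tiling. Conditioning on the tiling gives
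\[
\E\Big(\int Y_n\,d\mathsf m-\frac1N\sum_{i=1}^NY_n(\tau_i)\Big)^2\le\frac CN .
\]
Conditionally on the samples, the average converges in distribution, as $n\to\infty$, to $\mathcal N(0,v_N)$, where $v_N=N^{-2}\sum_{i,j}\Sigma(\tau_i,\tau_j)$. Hence, for real $\lambda$,
\[
\limsup_{n\to\infty}\Big|\E e^{i\lambda\int Y_n\,d\mathsf m}-\E e^{-\lambda^2v_N/2}\Big|\le|\lambda|\sqrt{C/N}.
\]
Since $\Sigma$ is bounded, $v_N\to\iint\Sigma\,d\mathsf m\,d\mathsf m$ in $L^2$ as $N\to\infty$. This proves \eqref{eq:GFF}.

For the last claim, let $\mathsf m$ be Lebesgue measure and $\psi=-\pi\Delta\phi$. Then $\int G\,d\Psi=\pi\phi$, so the variance is $-\pi\int_S\phi\,\Delta\phi=\pi\int_S|\nabla\phi|^2$.
\end{proof}

\end{document}
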